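\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\GI{\mathfrak G}
\def\Lip{\mathrm{Lip}}
\def\area{\operatorname{area}}
\def\inj{\operatorname{inj}}

\begin{document}

\title{Values of complex binary quadratic forms:\\ density, and density at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dani and Nogueira proved that a complex binary quadratic form has dense values on pairs of Gaussian integers if the Hurwitz continued fraction of one of its roots contains every admissible block. We observe that, for a nondegenerate form, the exact condition is that a root have unbounded partial quotients. Our main result needs no condition on the expansions: the values of every nondegenerate form which is not a multiple of a rational one become dense at infinity. All but a proportion $O(1/(\epsilon^2\log R))$ of the disc of radius $R$ lies within $\epsilon$ of a value, and the resulting scale $(\log R)^{-1/2}$ is best possible. The proof goes through an effective equidistribution theorem for pairs of lattices in $\C^2$.
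\end{abstract}

\section{Introduction}

Let $\GI$ be the ring of Gaussian integers, and call a complex quadratic form \emph{irrational} if it is not a scalar multiple of a form with coefficients in $\GI$. Extending Margulis' solution of the Oppenheim conjecture, Borel and Prasad \cite{BP} showed that the values on $\GI^n$ of a nondegenerate irrational form in $n\geq3$ variables are dense in $\C$. This fails for $n=2$. Dani and Nogueira \cite[\S8]{DN} proved density for binary forms having a \emph{generic} root, namely one whose Hurwitz (nearest integer) expansion contains all admissible blocks. The question of extending their theorem to other classes of forms was raised recently in \cite{SSSZ}. In the opposite direction, Kleinbock and Weiss \cite{KW} showed that the real indefinite binary forms whose values stay away from each point of a given countable set make up a set of full Hausdorff dimension. In particular many irrational real forms have nowhere dense values.

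In this article we treat all nondegenerate complex binary forms $Q$. We first note that $Q(\GI^2)$ is dense if and only if a root of $Q$ is irrational and has unbounded Hurwitz partial quotients; see Theorem~\ref{dense}. This contains the theorem of Dani and Nogueira, and its proof is elementary. The real work concerns the remaining forms. For them we show that Oppenheim's hypothesis, irrationality alone, still forces the values to become dense as one moves away from the origin. Let $d_Q(c)$ be the distance from $c\in\C$ to $Q(\GI^2)$. We prove that there is an absolute constant $C$ such that, for \emph{every} irrational form of discriminant $1$,
$$\area\{c\in \C \mid |c|\leq R,\ d_Q(c)\geq\epsilon\}\ \leq\ \frac{C R^2}{\epsilon^2\log R}\qquad (0<\epsilon\leq1,\ R\geq R_0(Q));$$
see Theorem~\ref{main}. Thus a typical large $c$ is at distance at most about $(\log|c|)^{-1/2}$ from a value. This property characterizes the irrational forms, and the rate cannot be improved; see Corollary~\ref{equiv} and Proposition~\ref{sharp}. We do not decide whether $d_Q(c)\to0$ as $c\to\infty$ with no exceptional set at all.

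The proof is a variance estimate, for which one has to count the pairs $v,w$ with $Q(v)-Q(w)$ small, with a power saving in the error term. For definite real binary forms such pair correlations were studied by Sarnak \cite{Sa}, by Eskin, Margulis and Mozes \cite{EMM}, and effectively by Lindenstrauss, Mohammadi and Wang \cite{LMW2}. We follow the general plan of the last two works. The substitution $(v-w,v+w)$ leads to a problem about pairs of lattices, and vectors with a large common factor are treated separately.

After some preliminaries in \S2, we show in \S3 that the diagonal orbit attached to a form contains, for every scale, a lattice with the Diophantine property needed at that scale. This is why no Diophantine condition appears in the main theorem.

Sections 4 and 5 are devoted to effective equidistribution of expanding horospheres in the space of pairs of lattices; see Theorem~\ref{equi}. The corresponding result for $SL(2,\R)\times SL(2,\R)$ is due to Lindenstrauss, Mohammadi and Wang \cite{LMW1}. We deduce the complex case from a theorem of B\'enard and He \cite{BH} on random walks on a single quotient of $SL(2,\C)$, which is the deepest result that we use. The counting is done in \S6, and is applied to quadratic forms in \S7.

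\section{Preliminaries on lattices}

Let $G=SL(2,\C)$. We write $|v|$ for the Hermitian norm of $v=(v_1,v_2)\in\C^2$ and $\|g\|$ for the operator norm, so that $\|g^{-1}\|=\|g\|$ for $g\in G$. Integrals over $\C$ and $\C^2$ are with respect to Lebesgue measure. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ when $A\ll B\ll A$. Exponents denoted by $\alpha,\kappa,C$ are always positive absolute constants; $\kappa$ and $C$ may change from one statement to the next. We fix the probability density $\varphi(x)=\frac3\pi\max(1-|x|,0)$ on $\C$, and note that $\varphi\leq 1$.

By a \emph{lattice} we mean a set $\Lambda=h\GI^2$ with $h\in G$. It has covolume $1$, and $\det(u,u')\in\GI$ for $u,u'\in\Lambda$. Each nonzero $u\in\Lambda$ is a multiple of a primitive vector, unique up to a unit. A \emph{bidisc} with radii $s_1,s_2$ is a unitary image of $\{|v_1|\leq s_1,\ |v_2|\leq s_2\}$.

\begin{lemma}\label{prim}
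A bidisc with radii $s_1,s_2$ contains $O(1+(s_1s_2)^2)$ primitive vectors of any lattice.
\end{lemma}

\begin{proof}
Applying an element of $G$, it suffices to show that a ball of radius $s$ contains $O(1+s^4)$ primitive vectors. Let $u$ be a shortest nonzero vector and $l=|u|$; then $l\ll1$. The lattice is a union of translates of $\GI u$, lying over a copy of $l^{-1}\GI$ in $u^\perp$. If $s<1/l$ the ball contains at most four primitive vectors. Otherwise it contains $O((1+s/l)^2(1+sl)^2)=O(s^4)$ vectors in all.
\end{proof}

Let $\Gamma$ be the group of matrices in $SL(2,\GI)$ congruent to the identity $I$ modulo $2$. Let $X=G/\Gamma$, with its invariant probability measure $m$ and the metric induced by a right invariant Riemannian metric on $G$. By $\|f\|_\Lip$ we mean the sum of the supremum of $|f|$ and the Lipschitz constant of $f$. Translation by $g$ on $X$ has Lipschitz constant $O(\|g\|^2)$, and the injectivity radius satisfies $\inj(g\Gamma)\gg\|g\|^{-2}$.

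We choose measurably an element of least norm in each coset. Every $g\in G$ then has a \emph{decomposition} $g=\beta\gamma$, where $\gamma\in\Gamma$ and $\beta$ is the chosen element of $g\Gamma$. Completing a shortest vector of $g\GI^2$, of length $l$, to a reduced basis, we see that $\|\beta\|\ll1/l$.

For $U\geq1$ and $x\in\C$ let
$$n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad b(U,x)=\begin{pmatrix}U&0\\0&U^{-1}\end{pmatrix}n(-x).$$
Then $b(U,x)u=(U(u_1-xu_2),u_2/U)$, and
\begin{equation}\label{comp}
b(UV,x_0+U^{-2}x_1)=b(V,x_1)\,b(U,x_0).
\end{equation}

\begin{lemma}\label{step}
Let $\|g\|\leq H\leq U$, and for $|x|\leq4$ let $b(U,x)g=\beta_x\gamma_x$ be the decomposition. Outside a set of $x$ of measure $O(H^{-2})$ we have $\|\beta_x\|\leq H$, and hence $U/H^2\leq\|\gamma_x\|\ll H^2U$. Among the remaining $x$, each value of $\gamma_x$ is taken on a set of measure $O(H^4U^{-4})$.
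\end{lemma}

\begin{proof}
For the first assertion we may assume $H$ large. If $\|\beta_x\|>H$ there is a primitive $u\in g\GI^2$ with $|u_1-xu_2|\ll1/(UH)$ and $|u_2|\ll U/H$. As $|u|\geq1/U$, this gives $|u_2|\asymp|u|$. So $u$ accounts for a set of $x$ of measure $O((UH|u|)^{-2})$. Summing over dyadic ranges in $1/U\leq|u|\ll U/H$ with Lemma~\ref{prim} we get $O(H^{-2})$. If $\gamma_x=\gamma_{x'}$ then $n(U^2(x'-x))=\beta_x\beta_{x'}^{-1}$, so $|x-x'|\leq H^2U^{-2}$. This gives the last assertion.
\end{proof}

We shall use the following three standard facts.

\smallskip
\emph{Siegel's mean value formula.} For each nonzero $e\in\GI^2$ there is $c(e)>0$ such that
$$\int_X\sum_{u\in g\Gamma e}f(u)\,dm(g\Gamma)=c(e)\int_{\C^2}f$$
for all measurable $f\geq0$. We have $c(ne)=|n|^{-4}c(e)$. Each coset $\mathcal C$ of $2\GI^2$ in $\GI^2$ is $\Gamma$-invariant, and the sum of $c(e)$ over the orbits in $\mathcal C\setminus\{0\}$ is the density of $\mathcal C$, namely $1/16$. The primitive vectors form finitely many orbits.

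\smallskip
\emph{Spectral gap and mixing} (see \cite{KM1}). The representation of $G$ on the functions of mean zero in $L^2(X)$ has no almost invariant vectors, and
\begin{equation}\label{mix}
\Big|\int f(gz)f'(z)\,dm(z)-m(f)m(f')\Big|\ll\|g\|^{-\kappa}\|f\|_\Lip\|f'\|_\Lip .
\end{equation}
Applying this in one variable at a time gives the same estimate for the diagonal action on $X\times X$.

\smallskip
\emph{Quantitative nondivergence} \cite[Theorem 5.2]{KM2}. Let $\mathcal L$ be a $\Z$-lattice in $\R^8$ and let $x\mapsto A(x)\in GL(8,\R)$ be a real polynomial map on $\C$ of bounded degree. Suppose that $\sup_{|x|\leq4}\|A(x)\omega\|\gg1$ for every nonzero exterior product $\omega$ of vectors of $\mathcal L$. Then the set of $x$, $|x|\leq4$, for which $A(x)\mathcal L$ has a nonzero vector of length less than $s$ has measure $O(s^\alpha)$, where $\alpha\in(0,1]$ depends only on the degree.

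\section{Separated pairs of lattices}

Throughout, $\sigma=1/100$, $N(v)=v_1v_2$, $J=\mathrm{diag}(1,-1)$ and $a_t=\mathrm{diag}(e^t,e^{-t})$. If $\Lambda=h\GI^2$ then $J\Lambda=(JhJ)\GI^2$ is also a lattice. The link between quadratic forms and pairs of lattices is the identity
\begin{equation}\label{polar}
\det\big(v-w,\,J(v+w)\big)=-2\big(N(v)-N(w)\big).
\end{equation}

\begin{definition}
A pair of lattices $(\Lambda,\Lambda')$ is \emph{$P$-separated} if $|\det(u,u')|\geq1/P$ for all nonzero $u\in\Lambda$ and $u'\in\Lambda'$ of norm at most $P^\sigma$.
\end{definition}

\begin{proposition}\label{base}
Let $\Lambda$ be a lattice such that $|v_1||v|$ is bounded away from $0$ on $\Lambda\setminus\{0\}$, and such that no nonzero multiple of $N$ is $\GI$-valued on $\Lambda$. Then $a_t\Lambda=h_t\GI^2$ with $h_t\in G$ bounded for $t\geq0$. Moreover, for every large $P$ there is $t\geq0$ such that $(a_t\Lambda,Ja_t\Lambda)$ is $P$-separated.
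\end{proposition}

\begin{proof}
Implied constants may depend on $\Lambda$. For $t\geq0$ and nonzero $v\in\Lambda$ we have
\begin{equation}\label{ba}
|a_tv|^2\geq|e^tv_1|\,|a_tv|\geq|v_1||v|\gg1,
\end{equation}
which gives the first assertion.

For $u,v\in\C^2$ let $u\cdot v=(u_1v_1,\ u_1v_2+u_2v_1,\ u_2v_2)$. The middle entry is $-\det(u,Jv)$, and is unchanged when $a_t$ is applied to $u$ and $v$. For $u,v\in\Lambda$ the vector $a_tu\cdot a_tv$ lies in $S_t=\mathrm{Sym}^2(h_t)\GI^3$, and the matrices $\mathrm{Sym}^2(h_t)$ are bounded and have determinant $1$. Let $H=P^\sigma$. Let $V_j(t)$ be the complex span of the vectors $u\cdot v$ with
$$u,v\in\Lambda\setminus\{0\},\qquad |a_tu|,\,|a_tv|\leq H^j,\qquad|\det(u,Jv)|<1/P .$$
Suppose that the second assertion fails for a large $P$. Then $V_1(t)\neq0$ for all $t\geq0$.

For any three of the vectors spanning $V_6(t)$, the corresponding vectors $a_tu\cdot a_tv$ have a determinant which lies in $\GI$ and has modulus at most $6H^{24}/P<1$. Hence $\dim V_6(t)\leq2$. Now take $u\cdot v$ from the spanning set of $V_1(t)$ and $u'\cdot v'$ from that of $V_1(t+4\log H)$. Both are in the spanning set of $V_5(t)$. By \eqref{ba}, the first entry of $a_tu\cdot a_tv$ is $\gg H^{-4}$ times its norm. The first entry of $a_tu'\cdot a_tv'$ is at most $H^{-6}$, while its norm is $\gg1$. So the two vectors are independent, and $V_5(t)=V_6(t)$ is a plane. As $V_5(t')\subset V_6(t)$ for $|t-t'|\leq1$, this plane does not depend on $t$. Let it be the kernel of the linear form with coefficients $(q_1,q_2,q_3)$.

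The cross product of $a_tu\cdot a_tv$ and $a_tu'\cdot a_tv'$ is proportional to $(e^{-2t}q_1,q_2,e^{2t}q_3)$. It defines a nonzero $\GI$-valued form on $S_t$, so it has norm $\gg1$. Its first and last entries are $O(H^{10}/P)$. Hence we may normalize $q_2=1$, and then $e^{-2t}|q_1|+e^{2t}|q_3|\ll P^{-9/10}$ for all $t\geq0$. Thus $q_3=0$ and $|q_1|\ll P^{-9/10}$. Evaluating at $v\cdot v$, we see that a nonzero multiple of $v_1(q_1v_1+2v_2)$ is $\GI$-valued on $\Lambda$.

There is at most one number $q_1$ with the last property. Indeed, otherwise $v_1$ would be the greatest common divisor of two forms which are rational with respect to $\Lambda$, and would vanish at a nonzero point of $\Lambda$. By hypothesis that number is not $0$. The bound on $|q_1|$ therefore bounds $P$.
\end{proof}

From here to the end of \S6 we fix $K\geq1$ and assume that
\begin{equation}\label{standing}
\Lambda=h\GI^2,\quad\Lambda'=h'\GI^2,\quad\|h\|,\|h'\|\leq K,\quad(\Lambda,\Lambda')\hbox{ is $P$-separated},
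\end{equation}
with $P$ large in terms of $K$. Implied constants may depend on $K$. These assumptions are preserved when the two lattices are interchanged, or when an element of $SU(2)$ is applied to both.

Let $\mathcal H=h'M_2(\GI)h^{-1}$ be the set of complex matrices taking $\Lambda$ into $\Lambda'$. We write $T^0$ for the traceless part of a matrix $T$. If $T\in\mathcal H$ is nonzero then $Tu\neq0$ for one of the columns $u$ of $h$, and $\det(u,Tu)=\det(u,T^0u)$. Therefore
\begin{equation}\label{dioph}
\|T^0\|\gg1/P\quad\hbox{for all nonzero $T\in\mathcal H$ with $\|T\|\leq P^{\sigma/2}$}.
\end{equation}
The next lemma says that translates of the pair are seldom close to a commensurable pair. It plays the role of the linearization technique of Dani and Margulis \cite{DM}.

\begin{lemma}\label{avoid}
Let $1\leq H\leq P^{\sigma/10}$, $U\geq1$ and $0<r\leq\min(H^{-5},U^2P^{-3/2})$. Outside a set of $x$, $|x|\leq4$, of measure $O(H^{-\alpha})$, there is no nonzero matrix $T$ taking $b(U,x)\Lambda$ into $b(U,x)\Lambda'$ with $\|T\|\leq H$ and $\|T^0\|\leq r$.
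\end{lemma}

\begin{proof}
View $M_2(\C)=\C I\oplus\mathfrak{sl}_2(\C)$ as $\R^8$. Let $A(x)$ be conjugation by $b(U,x)$, followed by multiplication by $H^{-2}$ on the first summand and by $(Hr)^{-1}$ on the second. A matrix $T$ as in the statement gives a nonzero vector of length $O(1/H)$ in $A(x)\mathcal H$. So it suffices to verify the hypothesis of quantitative nondivergence.

In a finite-dimensional real representation of $G$ we have $\sup_{|x|\leq4}\|b(U,x)w\|\gg\|w\|$. Indeed, for $w\neq0$ the span of the vectors $n(x)w$ contains a nonzero vector fixed by all $n(x)$, and such a vector has only nonnegative weights. So the projection of $n(-x)w$ to the nonnegative weight spaces is not identically zero, and the bound follows by compactness. In the adjoint representation the fixed vectors have weight $2$, and we gain a factor $U^2$.

Let $\omega\neq0$ be a product of $j$ vectors of $\mathcal H$; then $\|\omega\|\gg1$. Write $\omega=\sum\omega_i$ with $\omega_i\in\bigwedge^{j-i}(\C I)\otimes\bigwedge^i\mathfrak{sl}_2(\C)$, the exterior powers being over $\R$. For $i\geq1$ the scaling factor on this space is at least $H^{-4}(Hr)^{-1}\geq1$. Suppose that $\sup_x\|A(x)\omega\|$ is less than a sufficiently small constant. Then all $\omega_i$ with $i\geq1$ are small. Hence $j\leq2$ and
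$$1\ll\|\omega\|\asymp\|\omega_0\|\ll H^{2j},\qquad\|\omega_1\|\ll H^3rU^{-2}.$$
The subspace defined by $\omega$ is thus the graph of a linear map, from a real subspace of $\C I$ to $\mathfrak{sl}_2(\C)$, of norm $\ll\|\omega_1\|/\|\omega_0\|\ll H^3rU^{-2}$. By Minkowski's theorem it contains a nonzero $T\in\mathcal H$ with $\|T\|\ll H^2$. Then $\|T^0\|\ll H^5P^{-3/2}$, contradicting \eqref{dioph}.
\end{proof}

\section{A random walk on $\Gamma$}

We recall the theorem of B\'enard and He, in the case of our space $X$.

\begin{theorem}[{\cite[Theorem 1.2]{BH}}]\label{bh}
Let $\mu$ be a probability measure on $G$ with a finite exponential moment, whose support generates a Zariski dense subgroup of the real group $G$. Given $\kappa>0$ there is $\epsilon_0\in(0,1)$ such that the following holds for $0<\delta\leq\epsilon_0$. Let $\nu$ be a probability measure on $X$ giving mass at most $r^\kappa$ to every ball of radius $r\in[\delta,\delta^{\epsilon_0}]$. Then for all $n\geq|\log\delta|$ and all $f$ with $\|f\|_\Lip\leq1$,
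$$|\mu^{*n}*\nu(f)-m(f)|\leq\delta^{\epsilon_0}+2\nu\{\inj\leq\delta^{\epsilon_0}\}.$$
\end{theorem}

To use this for horospheres we need a walk whose Green function dominates the uniform measure on each large ball of $\Gamma$. The following is a variant of the discretization of Brownian motion of Furstenberg and of Lyons and Sullivan \cite{LS}; compare also \cite{BL}.

\begin{proposition}\label{walk}
There are a probability measure $\mu$ on $\Gamma$, and numbers $s>0$ and $\rho<1$, such that

i) $\sum_\gamma\|\gamma\|^s\mu(\gamma)<\infty$;

ii) $\sum_{n\geq1}\mu^{*n}(\gamma)\gg\|\gamma\|^{-4}$ for all $\gamma\in\Gamma$;

iii) $\mu^{*n}(\gamma)\leq\rho^n$ for all $n$ and $\gamma$.
\end{proposition}

\begin{proof}
Let $\mathcal B=\{g\in G\mid\|g\|\leq2\}$. Let $O$ be an open neighbourhood of $I$ such that $O^{-1}O\subset\mathcal B$ and the sets $\gamma O$, $\gamma\in\Gamma$, are disjoint. Consider the Markov chain in which $g_0$ is uniform on $O$ and $g_n$ is uniform on $g_{n-1}\mathcal B$, with respect to Haar measure. Call $n\geq1$ a \emph{renewal at $\gamma$} if $g_{n-1}$ and $g_n$ both lie in $\gamma O$. Given the past and a renewal at $\gamma$, the point $g_n$ is uniform on $\gamma O$. Hence the elements of $\Gamma$ at which the successive renewals occur form a random walk with independent, identically distributed increments. Let $\mu$ be the law of an increment.

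We check that the first renewal time $\tau$ has an exponential tail, and in particular is finite. The chain projects to $\Gamma\backslash G$, where its transition operator $\Pi$ is self-adjoint and has a spectral gap. The operator of the chain stopped at renewals is
$$\Pi'f=\Pi f-\frac{1_{\Gamma O}}{\mathrm{vol}(\mathcal B)}\int_Of .$$
It is self-adjoint and preserves positivity. Its norm is therefore the supremum of $\langle\Pi f,f\rangle-\mathrm{vol}(\mathcal B)^{-1}(\int_Of)^2$ over unit vectors $f\geq0$. If the first term is close to $1$ then $f$ is close to a constant, and the second term is bounded away from $0$. So $\|\Pi'\|<1$, and the probability that $\tau>n$ decays exponentially. As the first increment has norm $O(2^\tau)$, this proves (i).

Let $o$ be the point of hyperbolic $3$-space fixed by $SU(2)$, so that $d(o,go)=2\log\|g\|$. Given $g_0$, the walk $g_no$ has steps of length less than $2$, is almost surely unbounded, and has a law invariant under rotations about $g_0o$. It therefore comes within distance $2$ of the sphere with centre $g_0o$ passing through $\gamma o$. This sphere is covered by $O(\|\gamma\|^4)$ unit balls centred on it. By rotation invariance the walk comes within distance $3$ of $\gamma o$ with probability $\gg\|\gamma\|^{-4}$. From there it has a renewal at $\gamma$ within a bounded number of steps, with probability $\gg1$. The sum in (ii) is the expected number of renewals at $\gamma$, so (ii) follows.

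By (ii) the support of $\mu$ generates $\Gamma$, and clearly $\mu(I)>0$. Since $\Gamma$ is not amenable, convolution by $\mu$ has norm less than $1$ on $\ell^2(\Gamma)$, by Kesten's theorem. This gives (iii).
\end{proof}

We fix this $\mu$. By the Borel density theorem, Theorem~\ref{bh} applies to it.

\section{Equidistribution of pairs of lattices}

We continue to assume \eqref{standing}. Let $U_1=P^{9/10}$. For $|x|\leq3$ let $b(U_1,x)h=\beta\gamma$ be the decomposition, and put
$$z(x)=\beta^{-1}b(U_1,x)h'\Gamma\in X .$$
This is the position of the second lattice relative to the first. Let $\nu$ be the law of $z(x)$ when $x$ is uniform in the disc $|x|\leq3$. Applying Lemma~\ref{step} to $h$ and $h'$ we get
\begin{equation}\label{cusp}
\nu\{\inj\leq r\}\ll r^{1/2}\qquad(P^{-\sigma}\leq r\leq1).
\end{equation}

\begin{proposition}\label{posdim}
There is $\kappa>0$ such that every ball of radius $r\geq P^{-\sigma}$ in $X$ has $\nu$-measure $O(r^{2\kappa})$.
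\end{proposition}

\begin{proof}
We may assume $r$ small. Let $V=r^{-1/100}$, $H=V^{1/100}$ and $U_0=U_1/V$. Write $x=x_0+U_0^{-2}x_1$ with $|x_0|\leq4$ and $|x_1|\leq1$. It suffices to bound the measure of the set of $(x_0,x_1)$ for which $z(x)$ is in the ball. Let $\beta_0$ and $\beta_0'$ be the first factors in the decompositions of $b(U_0,x_0)h$ and $b(U_0,x_0)h'$. By Lemmas~\ref{step} and~\ref{avoid}, after discarding a set of $x_0$ of measure $O(H^{-2}+V^{-10\alpha})$, we may assume that $\|\beta_0\|,\|\beta_0'\|\leq H$ and that
\begin{equation}\label{noT}
\hbox{no nonzero $T\in\beta_0'M_2(\GI)\beta_0^{-1}$ has $\|T\|\leq V^{10}$ and $\|T^0\|\leq V^{-50}$.}
\end{equation}
Fix such an $x_0$ and put $g=\beta_0^{-1}\beta_0'$. If $b(V,x_1)\beta_0=\beta\gamma$ is the decomposition then $z(x)=\gamma g\Gamma$, by \eqref{comp}. Let $E$ be the set of $\gamma\in\Gamma$ such that $\|\gamma\|\ll H^2V$, as in Lemma~\ref{step}, and $\gamma g\Gamma$ is in the ball. We claim that $E$ lies in a complex subspace of $M_2(\C)$ of dimension $2$.

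Fix $\gamma_*\in E$. For each $\gamma\in E$ we have $\gamma g=p\gamma_*g\gamma'$, with $\gamma'\in\Gamma$ and $\|p-I\|\ll r$. It follows that $\gamma_*^{-1}\gamma$ and $\gamma'$ have norm at most $V^3$, and that $\|\gamma_*^{-1}\gamma g-g\gamma'\|\leq rV^5$. Let $\mathcal Y$ be the space of $Y\in M_2(\C)$ such that
$$\gamma_*^{-1}\gamma\,Y=Y\gamma'\quad\hbox{for all }\gamma\in E.$$
These are linear equations in four unknowns, with coefficients in $\GI$ of size $O(V^3)$. Applying Cramer's rule to a maximal independent subset of them, we find $Y_0\in\mathcal Y$ with $\|Y_0-g\|\ll rV^{14}$. In particular $Y_0$ is invertible.

Suppose that $\dim\mathcal Y=1$. Then $\mathcal Y$ is spanned by some $Y\in M_2(\GI)$ with $\|Y\|\ll V^9$. As $\|Y_0\|\gg1$, the matrix $Y$ is within $O(rV^{23})$ of a multiple of $g$. Its adjugate $\tilde Y$ is then within $O(rV^{23})$ of a multiple of $g^{-1}$, and $T=\beta_0'\tilde Y\beta_0^{-1}$ contradicts \eqref{noT}. So there is $Y\in\mathcal Y$ such that $YY_0^{-1}$ is not scalar. Every $\gamma_*^{-1}\gamma$ lies in the centralizer of $YY_0^{-1}$, which has dimension $2$. This proves the claim.

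On such a subspace two of the entries serve as coordinates, and the condition $\det=1$ is a nontrivial equation of degree at most $2$ in them. Hence $\#E\ll(H^2V)^2$. By Lemma~\ref{step}, the set of $x_1$ for which $z(x)$ is in the ball has measure $O(H^{-2}+H^8V^{-2})=O(H^{-2})$. This proves the proposition.
\end{proof}

\begin{theorem}\label{equi}
There is $\kappa>0$ such that, under \eqref{standing}, for every function $F$ on $\C\times X\times X$ vanishing for $|x|\geq2$,
$$\int F\big(x,\,b(P,x)h\Gamma,\,b(P,x)h'\Gamma\big)\,dx=\int F\,dx\,dm\,dm+O\big(P^{-\kappa}\|F\|_\Lip\big).$$
\end{theorem}

\begin{proof}
Using a partition of unity in $x$, at a scale which is a small negative power of $P$, it suffices to treat products $\psi(x)F(z,z')$. We may assume that $\psi$ is supported in $|x|\leq3$, that $F$ has mean zero, and that $\|\psi\|_\Lip,\|F\|_\Lip\leq1$.

Let $s$ be as in Proposition~\ref{walk}. Fix $c\in(0,\sigma]$ so small that $(\sum\|\gamma\|^s\mu(\gamma))^{c}\leq e^{s/40}$, and let $\delta=P^{-c}$. By Proposition~\ref{posdim}, \eqref{cusp} and Theorem~\ref{bh}, there is an absolute $\epsilon_0\in(0,1)$ such that
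\begin{equation}\label{rw}
\mu^{*n}*\nu(f)=m(f)+O(\delta^{\epsilon_0/2}\|f\|_\Lip)\qquad(n\geq c\log P).
\end{equation}
Let $V=\delta^{-\epsilon_0/8}$, $U_2=P/(U_1V)$ and $H=V^\eta$, where $\eta>0$ is a small absolute constant. We split the expansion by $P$ into three successive expansions, by $U_1$, $U_2$ and $V$.

We begin with the last of them. For $\beta\in G$ and $z\in X$ let
$$\Phi(\beta,z)=\int\varphi(x)F\big(b(V,x)\beta\Gamma,\,b(V,x)\beta z\big)\,dx,\qquad\Phi^*(z)=\sup_{\|\beta\|\leq H}|\Phi(\beta,z)|.$$
Then $\Phi^*\leq1$ and $\|\Phi^*\|_\Lip\ll V^2H^2$. For $p\in G$ near $I$ and $|x|\leq1$ we have $n(-x)p=q\,n(-x')$, where $x'$ is the image of $x$ under the fractional linear map $p^{-1}$, and $q$ is lower triangular with $\|q-I\|\ll\|p-I\|$. Conjugation by $\mathrm{diag}(V,V^{-1})$ preserves this bound on $q$. Changing the variable to $x'$ we get
$$|\Phi(p\beta,z)-\Phi(\beta,z)|\ll\|p-I\|,$$
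uniformly in $V$. As $G$ has real dimension $6$, it follows that
$$\Phi^*(z)^8\ll\int_{\|\beta\|\leq2H}|\Phi(\beta,z)|^2\,d\beta .$$
The map $\beta\mapsto\beta\Gamma$ has fibres of size $O(H^{16})$ on the domain of integration. Integrating over $z$, expanding the square and using \eqref{mix} on $X\times X$, we obtain
\begin{equation}\label{small}
m(\Phi^*)^8\ll H^{16}\iint\varphi(x)\varphi(x')\,\|n(V^2(x-x'))\|^{-\kappa}\,dx\,dx'\ll H^{16}V^{-8\kappa_1}
\end{equation}
for an absolute $\kappa_1>0$.

Now in the integral to be estimated substitute $x=x_0+U_1^{-2}x_1+(U_1U_2)^{-2}x_2$, and average over $x_1$ and $x_2$ with density $\varphi$. Replacing $\psi(x)$ by $\psi(x_0)$ costs $O(U_1^{-2})$. Let $b(U_1,x_0)h=\beta_1\gamma_1$ and $b(U_2,x_1)\beta_1=\beta_2\gamma_2$ be the decompositions. By \eqref{comp} the integral over $x_2$ is $\Phi(\beta_2,\gamma_2z(x_0))$.

By Lemma~\ref{step} we may assume, at a cost $O(H^{-2})$, that $\|\beta_1\|,\|\beta_2\|\leq H$. Then $\gamma_2$ lies in $\mathcal S=\{\gamma\in\Gamma\mid P^{1/20}\leq\|\gamma\|\leq P\}$. For fixed $x_0$, each value $\gamma$ of $\gamma_2$ is taken on a set of $x_1$ of measure
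$$\ll H^4U_2^{-4}\ll H^{12}\|\gamma\|^{-4}\ll H^{12}\sum_{n\geq1}\mu^{*n}(\gamma).$$
Hence the integral is
$$\ll H^{-2}+H^{12}\sum_{n\geq1}\ \sum_{\gamma\in\mathcal S}\mu^{*n}(\gamma)\int\Phi^*(\gamma z)\,d\nu(z).$$
For $n<c\log P$ we have $\mu^{*n}(\mathcal S)\leq P^{-s/40}$, by Markov's inequality and the choice of $c$. By Proposition~\ref{walk}(iii), the terms with $n>C\log P$ add up to $O(1/P)$ if $C$ is large enough. To the other terms we apply \eqref{rw} and \eqref{small}. The integral is therefore
$$\ll H^{-2}+H^{12}(\log P)\big(P^{-s/40}+P^{-1}+H^2V^{-\kappa_1}+H^2V^{-2}\big).$$
For small $\eta$ this is bounded by a negative power of $P$.
\end{proof}

\section{Nearly parallel pairs of vectors}

In this section we count the pairs $(u,u')\in\Lambda\times\Lambda'$ of size $P$ with bounded determinant, still under \eqref{standing}. Let $M\geq1$. By an \emph{$M$-weight} we mean a function $W:\C^2\times\C^2\times\C\to[0,1]$ with Lipschitz constant at most $M$, supported where all three arguments have norm at most $1$. We write
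$$W_P(u,u')=W\big(u/P,\,u'/P,\,\det(u,u')\big).$$
We first consider primitive vectors.

\begin{lemma}\label{orbits}
Let $e,e'\in\GI^2$ be primitive. Let $W(p,p',\tau)$ be an $M$-weight supported where $|p|,|p'|\geq1/M$ and $|p_1|\leq2|p_2|$. Then
$$\sum_{u\in h\Gamma e,\ u'\in h'\Gamma e'}W_P(u,u')=c(e)c(e')\iint W_P+O(M^CP^{4-\kappa}).$$
\end{lemma}

\begin{proof}
Taking $C$ large we may assume that $M\leq P$. Let
$$f_x(p,p')=|p_2|^2\,\varphi(p_1)\,W\big((xp_2,p_2),\,(xp_2',p_2'),\,\det(p,p')\big).$$
On its support $|x|\leq2$, $|p|\ll1$, $|p_2|\gg1/M$ and $|p'|\ll M$. Let $F(x,g\Gamma,g'\Gamma)$ be the sum of $f_x$ over $g\Gamma e\times g'\Gamma e'$. By Lemma~\ref{prim} the sum has $O(M^4)$ nonzero terms, so $\|F\|_\Lip\ll M^{O(1)}$.

For given $u,u'$, the substitution $y=P(u_1-xu_2)$ gives
\begin{align*}
P^4\int f_x\big(b(P,x)u,b(P,x)u'\big)\,dx
&=\int\varphi(y)\,W\Big(\frac{(xu_2,u_2)}P,\frac{(xu_2',u_2')}P,\det(u,u')\Big)\,dy\\
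&=W_P(u,u')+O(M^2P^{-2}).
\end{align*}
Here we used that both the integral and $W_P(u,u')$ vanish unless
$$|u_2|\gg P/M,\qquad|u|,|u'|\ll P,\qquad|\det(u,u')|\leq1,$$
and that in this region $xu_2-u_1$ and $xu_2'-u_1'$ are $O(M/P)$ for $|y|\leq1$. The region has volume $O(M^2P^4)$, and by Lemma~\ref{prim} it contains $O(M^2P^4)$ primitive pairs. Summing the displayed formula, we see that the sum in the lemma is
$$P^4\int F\big(x,b(P,x)h\Gamma,b(P,x)h'\Gamma\big)\,dx+O(M^4P^2).$$
Integrating it instead, and using Siegel's formula, we get
$$c(e)c(e')\iint W_P=P^4\int F\,dx\,dm\,dm+O(M^4P^2).$$
The lemma now follows from Theorem~\ref{equi}.
\end{proof}

Next we show that large multiples of primitive vectors contribute little. These pairs correspond to the quasi-null subspaces of \cite{EMM}.

\begin{lemma}\label{tail}
Let $0<\eta\leq\sigma$ be fixed and $\xi=\alpha\eta/400$. There are $O(P^{4-\xi})$ pairs of nonzero vectors $u\in\Lambda$, $u'\in\Lambda'$ such that $|u|,|u'|\leq P$, $|\det(u,u')|\leq1$, and one of $u,u'$ is a multiple of a primitive vector of norm at most $P^{1-\eta}$.
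\end{lemma}

\begin{proof}
Write $u=nv$ and $u'=n'v'$ with $v,v'$ primitive. Divide the pairs into $O(\log^4P)$ classes, according to the dyadic ranges $[A,2A)$, $[A',2A')$, $[U,2U)$, $[U',2U')$ containing $|n|,|n'|,|v|,|v'|$ respectively. It suffices to show that each class has $O(P^{4-2\xi})$ elements. By symmetry assume $U\leq U'$. Then $U\leq P^{1-\eta}$ and $AU,A'U'\leq P$. Put $\delta=1/(AA')$, and let $\mathcal N$ be the number of primitive pairs $(v,v')$ in the given ranges with $|\det(v,v')|\leq\delta$. The class has $O((AA')^2\mathcal N)$ elements.

For given $v$, the vector $v'$ lies in a bidisc with radii $2U'$ and $\delta/U$. By Lemma~\ref{prim},
$$(AA')^2\mathcal N\ll(AA'U^2)^2+(UU')^2 .$$
The second term is at most $P^{4-2\eta}$. So we may assume that $AA'U^2>P^{2-\xi}$, and then
\begin{equation}\label{ranges}
U'/U\leq P^\xi,\qquad\delta<U^2P^{\xi-2}\leq P^{\xi-2\eta}.
\end{equation}
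In particular $\delta U'/U$ is small. Hence two vectors of $\Lambda'$ in the above bidisc have determinant $0$, and $v$ determines $v'$ up to a unit. Likewise $v'$ determines $v$ up to a unit. If $2U'\leq P^\sigma$ then $\delta<1/P$, and the class is empty by separation.

Suppose then that $2U'>P^\sigma$, and let $V=P^{\eta/100}$. Applying an element of $SU(2)$ to both lattices if necessary, it suffices to count the pairs with $|v_1|\leq|v_2|$. For such a pair, and for $|x-v_1/v_2|\leq(V/U')^2$, the images of $v$ and $v'$ under $b=b(U'/V,x)$ have norm $O(V)$. Let $k(x)$ be the number of pairs whose images satisfy this bound. The number of pairs being counted is then
$$\ll(U'/V)^4\int_{|x|\leq2}k(x)\,dx,$$
and $k(x)\ll V^4$ by Lemma~\ref{prim}.

Suppose that $k(x)>32$. Then among the images there are three pairs $(p,p')$, $(q,q')$, $(r,r')$ such that $p,q,r$ are pairwise independent, and so are $p',q',r'$. Define
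$$Tz=\det(z,q)\det(p,r)\det(r',q')\,p'+\det(p,z)\det(r,q)\det(p',r')\,q' .$$
This map takes $b\Lambda$ into $b\Lambda'$. It has norm $O(V^6)$, and $Tp\neq0$. If $p',q',r'$ were exact multiples of $p,q,r$ respectively then $T$ would be scalar, since $\det(z,q)p+\det(p,z)q=\det(p,q)z$. Now $p,q,r$ have norm $\gg1/V$, being pairwise independent lattice vectors of norm $O(V)$. So $p',q',r'$ are within $O(\delta V)$ of such multiples, and $\|T^0\|\ll\delta V^6$.

We apply Lemma~\ref{avoid} with $H\asymp V^6$, and with $U'/V$ and $\delta H$ in place of $U$ and $r$. Its hypotheses hold by \eqref{ranges}. It shows that $k(x)\leq32$ outside a set of measure $O(V^{-\alpha})$. Thus $\mathcal N\ll U'^4V^{-\alpha}$, and
$$(AA')^2\mathcal N\ll P^4(U'/U)^2V^{-\alpha}\leq P^{4-2\xi}. $$
This proves the lemma.
\end{proof}

\begin{theorem}\label{count}
There are $\kappa,C>0$ such that the following holds under \eqref{standing}. For every coset $\mathcal C$ of $2\GI^2$ in $\GI^2$ and every $M$-weight $W$,
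$$\sum_{u\in h\mathcal C\setminus\{0\},\ u'\in h'\mathcal C\setminus\{0\}}W_P(u,u')\leq\frac1{16^2}\iint W_P+O(M^CP^{4-\kappa}).$$
\end{theorem}

\begin{proof}
Let $\eta>0$ be a small absolute constant. By Lemma~\ref{tail} we need only consider $u=nv$ and $u'=n'v'$ where $v,v'$ are primitive of norm greater than $P^{1-\eta}$. Then $|n|,|n'|\leq P^\eta$. These pairs lie in $O(P^{4\eta})$ products of orbits $h\Gamma ne\times h'\Gamma n'e'$, with $e,e'$ primitive and $ne,n'e'\in\mathcal C$.

For each such product consider $W(np,n'p',nn'\tau)\chi(p)\chi(p')$, where the cutoff $\chi$ is $0$ for $|p|\leq P^{-\eta}/2$ and $1$ for $|p|\geq P^{-\eta}$. This function is a sum of two $O(MP^{2\eta})$-weights, supported where $|p_1|\leq2|p_2|$ and where $|p_2|\leq2|p_1|$. Lemma~\ref{orbits} applies to the first, and also to the second after an element of $SU(2)$ is applied to both lattices. The two main terms add up to at most $c(ne)c(n'e')\iint W_P$. The sum of the constants $c(ne)c(n'e')$ is at most $16^{-2}$. For small $\eta$ the sum of the error terms still saves a power of $P$.
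\end{proof}

\section{Application to values of quadratic forms}

Let $Q(a,b)=Aa^2+Bab+Db^2$ be a complex form. We assume throughout that it is nondegenerate, that is, its discriminant $B^2-4AD$ is not zero. Then $Q=\ell_1\ell_2$ with independent linear forms $\ell_1,\ell_2$. The \emph{roots} of $Q$ are the two points $a/b\in\C\cup\{\infty\}$ where these vanish. A root is rational if it lies in $\mathbb Q(i)\cup\{\infty\}$. Implied constants may now depend on $Q$. We have
\begin{equation}\label{size}
|Q(v)|\asymp|v|\min\big(|\ell_1(v)|,|\ell_2(v)|\big).
\end{equation}
The root of $\ell_j$ is \emph{badly approximable} if $|v||\ell_j(v)|\gg1$ for all nonzero $v\in\GI^2$. An irrational number is badly approximable if and only if its Hurwitz partial quotients are bounded; see \cite[Theorem 1]{Hi}.

We first settle the question of density. The device of multiplying a small value by squares is classical in connection with the Oppenheim conjecture.

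\begin{theorem}\label{dense}
The set $Q(\GI^2)$ is dense in $\C$ if and only if some root of $Q$ is irrational and has unbounded Hurwitz partial quotients. In all other cases $0$ is an isolated point of $Q(\GI^2)$.
\end{theorem}

\begin{proof}
If the root of $\ell_j$ is rational then the nonzero values of $\ell_j$ on $\GI^2$ are bounded away from $0$. So if each root is rational or badly approximable, \eqref{size} shows that $0$ is isolated. Otherwise \eqref{size} shows that $Q$ takes arbitrarily small nonzero values $Q(v)=y^2$. Given $c=z^2\in\C$, choose $n\in\GI$ with $|ny-z|\leq|y|$. Then $|Q(nv)-c|\leq|y|(2|z|+|y|)$, which is arbitrarily small.
\end{proof}

A generic number in the sense of \cite{DN} has unbounded partial quotients, since every large Gaussian integer is an admissible block. We now come to the main result. Recall that $d_Q(c)$ is the distance from $c$ to $Q(\GI^2)$. The discriminant can always be made equal to $1$ by scaling.

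\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. For every irrational binary form $Q$ of discriminant $1$ there is $R_0$ such that, for all $R\geq R_0$ and $0<\epsilon\leq1$,
$$\area\{c\in\C\mid|c|\leq R,\ d_Q(c)\geq\epsilon\}\leq\frac{C_0R^2}{\epsilon^2\log R}.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{dense} we may assume that each root is rational or badly approximable. As $Q$ is irrational they are not both rational, so suppose that the root of $\ell_1$ is badly approximable. Since the discriminant is $1$, the map $(\ell_1,\ell_2)$ has determinant $\pm1$. The image of $\GI^2$ under it is a lattice satisfying the hypotheses of Proposition~\ref{base}.

Let $\theta>0$ be a small absolute constant, $L=R^\theta$ and $P=4L\sqrt R$. The form $N$ is invariant under $a_t$. Hence for large $R$ the proposition gives a lattice $\Lambda=h\GI^2$ such that $N(\Lambda)=Q(\GI^2)$, and such that \eqref{standing} holds with $h'=JhJ$ and with $K$ depending only on $Q$. Adjusting $C_0$, we may assume that $\epsilon\leq1/4$ and $\theta\epsilon^2\log R\geq1$.

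Let $\omega:\C\to[0,1]$ be a radial function with Lipschitz constant $O(R^{-1/2})$, supported in $\sqrt R\leq|x|\leq L\sqrt R$ and equal to $1$ on $2\sqrt R\leq|x|\leq L\sqrt R/2$. Put
$$Z(c)=\sum_{v\in\Lambda}\omega(v_1)\,\varphi\Big(\frac{N(v)-c}\epsilon\Big).$$
Then $Z(c)=0$ whenever $d_Q(c)\geq\epsilon$. The corresponding integral over $v\in\C^2$ does not depend on $c$, and equals
$$\lambda=\epsilon^2\int\frac{\omega(x)}{|x|^2}\,dx,\qquad\hbox{where }\ 1\leq\theta\epsilon^2\log R\leq\lambda\ll\log R .$$
We estimate the variance of $Z$ against the weight $\chi(c)=\varphi(c/2R)$. This weight has integral $4R^2$, and exceeds $1/3$ for $|c|\leq R$.

The integral $\int\chi Z$ is the sum over $\Lambda$ of a function with Lipschitz constant $O(L/\sqrt R)$, supported in $|v_1|\leq L\sqrt R$, $|v_2|\leq3\sqrt R$. Since $h$ is bounded, comparison with the integral gives
\begin{equation}\label{first}
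\int\chi Z=4R^2\lambda+O(L^3R^{3/2}).
\end{equation}

For the second moment we have
$$\int\chi Z^2=\sum_{v,w\in\Lambda}\omega(v_1)\,\omega(w_1)\,E\big(N(v),\,N(v)-N(w)\big),$$
where
$$E(z,\tau)=\int\chi(z-y)\,\varphi\Big(\frac y\epsilon\Big)\varphi\Big(\frac{y-\tau}\epsilon\Big)\,dy .$$
The function $E$ takes values in $[0,1]$ and is supported in $|z|\leq3R$, $|\tau|\leq1/2$. It has Lipschitz constants $O(1/R)$ in $z$ and $O(1)$ in $\tau$. The summand, as a function on $\C^2\times\C^2$, vanishes unless $|w_2|\leq3\sqrt R$. So we may multiply it by a cutoff $\omega_0(w_2)$ which is $1$ for $|w_2|\leq3\sqrt R$ and $0$ for $|w_2|\geq4\sqrt R$. Its integral over $\C^2\times\C^2$ is $4R^2\lambda^2$.

The terms with $w=\pm v$ contribute at most $2\int\chi Z$. In the others put $u=v-w$ and $u'=J(v+w)$. Then $(u,u')$ runs over the pairs of nonzero vectors in the sixteen sets $h\mathcal C\times h'\mathcal C$, where $\mathcal C$ is a coset of $2\GI^2$. By \eqref{polar} the summand is $W_P(u,u')$, where
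$$W(p,p',\tau)=\omega(v_1)\,\omega(w_1)\,\omega_0(w_2)\,E\big(N(v),-\tau/2\big),$$
with $v=P(Jp'+p)/2$ and $w=P(Jp'-p)/2$. This is an $O(L^2)$-weight. The change of variables $(v,w)\mapsto(u,u')$ has real Jacobian $16$, so $\iint W_P=16\cdot4R^2\lambda^2$. Applying Theorem~\ref{count} to each of the sixteen cosets we get
\begin{equation}\label{second}
\int\chi Z^2\leq2\int\chi Z+4R^2\lambda^2+O\big(L^{2C+4}R^{2-\kappa/2}\big).
\end{equation}

We fix $\theta$ so small that the error terms in \eqref{first} and \eqref{second} are both $O(R^{2-\theta})$. Then for $R$ large in terms of $Q$,
$$\int\chi\,(Z-\lambda)^2\leq8R^2\lambda+O(\lambda R^{2-\theta})\leq9R^2\lambda .$$
On the set in the statement the integrand is at least $\lambda^2/3$. The area of this set is therefore at most $27R^2/\lambda\leq27R^2/(\theta\epsilon^2\log R)$. This proves the theorem.
\end{proof}

We say that a subset of $\C$ has \emph{density} $1$ (respectively $0$) if the proportion of the disc $|c|\leq R$ which it occupies tends to $1$ (respectively $0$) as $R\to\infty$.

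\begin{corollary}\label{equiv}
For a nondegenerate complex binary form $Q$ the following are equivalent:

i) $Q$ is irrational;

ii) for every function $\psi$ tending to infinity, the set of $c$ with $d_Q(c)<\psi(|c|)(\log|c|)^{-1/2}$ has density $1$;

iii) for every $\epsilon>0$, the set of $c$ with $d_Q(c)<\epsilon$ has density $1$.
\end{corollary}

\begin{proof}
We may assume that the discriminant is $1$. To get (ii) from (i), discard the disc $|c|<\sqrt R$ and apply Theorem~\ref{main} with $\epsilon=\min\{1,(\log R)^{-1/2}\inf_{r\geq\sqrt R}\psi(r)\}$. Clearly (ii) implies (iii). If (i) fails then $Q(\GI^2)$ is contained in a scalar multiple of $\GI$, and (iii) fails for small $\epsilon$.
\end{proof}

Finally we show that the rate is attained, for instance by $(a-\sqrt2\,b)(a-\sqrt3\,b)$.

\begin{proposition}\label{sharp}
Suppose that the roots of $Q$ are quadratic over $\mathbb Q(i)$ and are not conjugate. Then $Q$ is irrational, and for large $R$ and $1/R\leq\epsilon\leq1$,
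$$\area\{c\in\C\mid|c|\leq R,\ d_Q(c)<\epsilon\}\ll\epsilon^2R^2\log R .$$
In particular, if $\psi$ tends to $0$ then the set in Corollary~\ref{equiv}(ii) has density $0$.
\end{proposition}

\begin{proof}
A rational form with a quadratic root also vanishes at the conjugate, so $Q$ is irrational. For the estimate we need only consider $v\in\GI^2$ with $|Q(v)|\leq2R$.

Both roots are badly approximable, so $|Q|\gg1$ on $\GI^2\setminus\{0\}$. Hence the images of $\GI^2$ under the maps $(e^t\ell_1,e^{-t}\ell_2)$, $t\in\R$, are uniformly discrete. It follows that a region $|\ell_1|\leq s_1$, $|\ell_2|\leq s_2$ with $s_1s_2\ll R$ contains $O(R^2)$ points of $\GI^2$. The vectors with $|Q(v)|\leq2R$ and $|v|\leq R^2$ are covered by $O(\log R)$ such regions. They give $O(R^2\log R)$ values.

Now let $|v|>R^2$, and say $|\ell_1(v)|\leq|\ell_2(v)|$. By \eqref{size}, $|\ell_1(v)|\ll1/R$. Let $Q_1=\ell_1\ell_1'$ be an irreducible form over $\GI$ divisible by $\ell_1$. Writing $\ell_2=y\ell_1'+z\ell_1$ we get
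$$Q(v)=yQ_1(v)+z\ell_1(v)^2 .$$
So $Q(v)$ lies within $O(R^{-2})$ of the fixed discrete set $y\GI$. The $\epsilon$-neighbourhood of these values has area $O(\epsilon^2R^2)$. This proves the estimate, and the last assertion follows from it.
\end{proof}

\begin{remark}
The scale $(\log R)^{-1/2}$ in Theorem~\ref{main} is optimal, but we do not claim that the bound on the exceptional area is optimal when $\epsilon^2\log R$ is large. In particular we leave open whether $d_Q(c)\to0$ as $c\to\infty$ for every irrational $Q$. For the forms in Proposition~\ref{sharp} a Poisson model of the values suggests that the answer is negative. A second moment cannot detect such rare gaps.
\end{remark}

\end{document}
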